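# Local problems on grids that are solvable in measure and in category but have no Borel solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ we construct a locally checkable labeling problem on $\mathbb Z^d$ with the following properties. On every free Borel action it has a measurable solution for every probability measure, and a Baire measurable solution for every compatible Polish topology. On some free Borel action it has no Borel solution. In particular $\mathrm{BOREL}(\mathbb Z^d)\neq\mathrm{BAIRE}(\mathbb Z^d)$, which settles a problem of Grebík and Rozhoň left open by Berlow, Bernshteyn, Lyons and Weilacher. We also construct a problem in $\mathrm{BAIRE}(\mathbb Z^d)$ with no factor of i.i.d. solution. The Borel obstruction adapts the Ramsey-theoretic diagonalization that Conley and Marks used for marker sequences.

## 1. Introduction

A *locally checkable labeling problem* (LCL) on a countable group $\Gamma$ consists of a finite set of labels, a finite window $W\subseteq\Gamma$, and a set of allowed labelings of $W$. A *solution* on a $\Gamma$-space $X$ is a labeling $f$ of $X$ such that $w\mapsto f(w\cdot x)$ is allowed for every $x$. Equivalently, it is an equivariant map from $X$ to a subshift of finite type. Following [BBLW], an LCL belongs to

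- $\mathrm{BOREL}(\Gamma)$ if every free Borel action on a standard Borel space has a Borel solution;
- $\mathrm{MEASURE}(\Gamma)$ if every such action has a $\mu$-measurable solution for every Borel probability measure $\mu$, invariant or not;
- $\mathrm{BAIRE}(\Gamma)$ if every free Borel action on a Polish space has a Baire measurable solution;
- $\mathrm{FIID}(\Gamma)$ if the free part of the Bernoulli shift $[0,1]^\Gamma$ has a measurable solution.

Clearly $\mathrm{BOREL}\subseteq\mathrm{MEASURE}\cap\mathrm{BAIRE}$ and $\mathrm{MEASURE}\subseteq\mathrm{FIID}$.

### Previous results

For $\mathbb Z$ these classes coincide [GR1]. For nonabelian free groups, $\mathrm{BOREL}\subsetneq\mathrm{MEASURE}\subsetneq\mathrm{BAIRE}$ [BCG], and the first separation rests on Marks's determinacy method for free products [M].

Grebík and Rozhoň [GR1, GR2] asked whether these three classes differ for $\mathbb Z^d$, $d\geq2$. The best previous result I know is due to Berlow, Bernshteyn, Lyons and Weilacher [BBLW], who proved
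$$\mathrm{MEASURE}(\mathbb Z^d)\not\subseteq\mathrm{BAIRE}(\mathbb Z^d).$$
They state as open whether $\mathrm{BOREL}(\mathbb Z^d)=\mathrm{BAIRE}(\mathbb Z^d)$. They also leave open whether every problem in $\mathrm{BAIRE}(\mathbb Z^d)$ has a finitary factor of i.i.d. solution. (They announce a sequel, which I have not seen.)

### New results

Both questions have negative answers. Moreover, even measure and category together do not guarantee a Borel solution. Let $\mathbb O=\mathbb Z_3\times\mathbb Z_3$, where $\mathbb Z_3$ is the group of $3$-adic integers, with the free translation action of $\mathbb Z^2$.

**Theorem A.** *There is an LCL in $\mathrm{MEASURE}(\mathbb Z^2)\cap\mathrm{BAIRE}(\mathbb Z^2)$ that has no Borel solution on $\mathbb O$.*

**Theorem B.** *There is an LCL in $\mathrm{BAIRE}(\mathbb Z^2)$ that has no measurable solution on any probability-measure-preserving action in which the element $(0,2)$ acts ergodically.*

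**Corollary C.** *If a countable group $\Gamma$ contains $\mathbb Z^2$, in particular if $\Gamma=\mathbb Z^d$ with $d\geq 2$, then*
$$\mathrm{BOREL}(\Gamma)\subsetneq\mathrm{MEASURE}(\Gamma)\cap\mathrm{BAIRE}(\Gamma)\qquad\text{and}\qquad\mathrm{BAIRE}(\Gamma)\not\subseteq\mathrm{FIID}(\Gamma).$$

*Proof.* Regard the two problems as LCLs on $\Gamma$. The positive statements follow by restricting actions to $\mathbb Z^2$. The induced action on $\Gamma\times_{\mathbb Z^2}\mathbb O$ is free and Borel, and contains $\mathbb O$ as a $\mathbb Z^2$-invariant subset. Finally, every element of infinite order acts ergodically on $[0,1]^\Gamma$. ∎

Together with [BBLW], this determines the inclusions among BOREL, MEASURE and BAIRE for $\mathbb Z^d$, $d\ge2$. The last two are incomparable, and the first is strictly smaller than their intersection.

### Method and credits

Conley and Marks [CMa] found an obstruction to Borel marker sequences that neither measure nor category can detect. They use the Galvin–Prikry theorem [GP] to make the Borel data independent of the coordinates not yet chosen. They then choose the next coordinate to defeat the data.

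We use the same scheme on the digits of $\mathbb O$. Ramsey space is replaced by a product of finite sets with submeasures, and we keep infinitely many extra coordinates free in order to change parity. The Ramsey theorem we need is a relative of those in [DLT] and [SZ]. We prove it from scratch in §2.

We then build two problems, $\Pi_M\in\mathrm{MEASURE}$ and $\Pi_B\in\mathrm{BAIRE}$. Each asks for an alternating $0$–$1$ labeling that may have defects along the boundaries of certain sparse finite regions. Almost every point, or the generic point, can be put inside infinitely many such regions. The Ramsey argument shows that any Borel choice of regions misses enough points to produce a parity contradiction. The problem in Theorem A is "solve $\Pi_M$ or $\Pi_B$ on each orbit."

The use of $2$-coloring to enforce a nonlocal condition comes from [BBLW] and [W], and the use of random rectangles from [BBLW]. The Baire category step follows Conley and Miller [CMi]. The scale-by-scale treatment of obstacles is in the spirit of [DRS]. The group in §6 is built from an iterated Baumslag–Solitar group as in [Ge].

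We use the Kuratowski–Ulam theorem [K, 8.41] and two facts from [KST, §4]: a bounded degree Borel graph has a Borel proper coloring with finitely many colors, and it has a Borel maximal independent set. Points of $\mathbb Z^2$ are written $(s,t)$, and $[b]=\{0,\dots,b-1\}$. Bits are added modulo $2$.

## 2. A Ramsey theorem and a diagonalization

Let $\Sigma=\{0,1\}^2$. For $j\geq0$ let $A_j$ be a finite set with a submeasure $\varphi_j$, that is, a monotone subadditive function $\mathcal P(A_j)\to[0,\infty)$ vanishing on $\varnothing$. Assume $\varphi_j(A_j)>0$. Fix integers $H_j$ with
$$H_j\geq\prod_{i<j}|A_i\times\Sigma|,\qquad H_{j+1}\geq4H_j^2.$$
Put $Z=\prod_j(A_j\times\Sigma)$.

A *cube* is a product $P=\prod_j(P_j\times E_j)\subseteq Z$ such that $\varphi_j(P_j)>0$ for all $j$, each $E_j$ is a singleton or $\Sigma$, and $E_j=\Sigma$ for infinitely many $j$. These last coordinates are called *free*.

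For cubes $P,Q$, write $Q\le_{\delta,m}P$ if $Q\subseteq P$, their factors agree at all $j<m$, and
$$\varphi_j(Q_j)\geq2^{-8\delta H_j^3}\varphi_j(P_j)\quad\text{for all }j.$$
The *losses* $\delta$ add under composition.

We use fusion in the following form. Suppose $m_0<m_1<\cdots$, that $R^{k+1}\le_{\delta_k,m_k}R^k$ with $\sum\delta_k<\infty$, and that $R^{k+1}$ has a free coordinate in $[m_k,m_{k+1})$. Every factor eventually stabilizes, so $R=\bigcap_kR^k$ is a cube. It satisfies $R\le_{\delta,m_k}R^k$ for $\delta=\sum_{i\geq k}\delta_i$.

**Lemma 2.1.** *If $W\cap P$ is open in the cube $P$, then for all $\delta>0$ and $m$ there is $Q\le_{\delta,m}P$ such that $W\cap Q$ is clopen in $Q$.*

*Proof.* A *head* of a cube is a finite initial segment of one of its points. A cube *accepts* one of its heads if all its points extending that head lie in $W$. Choose $m_0\geq m$ with $3/H_{m_0}\leq\delta$, and let $R^0=P$.

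Given $R^k$ and $m_k$, put $\varepsilon_k=H_{m_k}^{-2}$. Starting from $R^k$, repeatedly pass to a $\le_{\varepsilon_k,m_k}$-smaller cube that accepts an additional head of length $m_k$, as long as this is possible. The process stops after at most $H_{m_k}$ steps, at a cube
$$R^{k+1}\le_{1/H_{m_k},\,m_k}R^k.$$
Let $m_{k+1}-1$ be the first free coordinate of $R^{k+1}$ that is at least $m_k$.

The fusion $R$ has exactly one free coordinate in each interval $[m_k,m_{k+1})$. Its loss relative to $R^{k+1}$ is at most $2/H_{m_{k+1}}\leq\varepsilon_k/2$. The stopping rule therefore gives:

$(*)$ If some $R'\le_{\varepsilon_k/2,\,m_k}R$ accepts a head of length $m_k$, then so does $R$.

For each $k$ we now choose sets $Q_j\subseteq R_j$, for $m_k\leq j<m_{k+1}$. We arrange that whether $R$ accepts a head of length $m_{k+1}$ does not depend on its entries $a_j$ in this interval, provided each lies in $Q_j$.

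Proceed downward in $j$. At step $j$, acceptance depends only on the first $j$ coordinates, on $a_j$, and on the $\Sigma$-entry of the last coordinate. This divides the possible $a_j\in R_j$ into at most $2^{4H_j}$ classes. Let $Q_j$ be a class of largest submeasure. The loss at $j$ is at most $H_j^{-2}/2\leq\varepsilon_k/2$.

Let $Q$ be obtained from $R$ by replacing $R_j$ with $Q_j$ for all $j\geq m_0$. Then $Q\le_{\delta,m}P$.

Suppose $R$ accepts a head $\eta$ of $Q$ of length $m_{k+1}$. Obtain $R'$ from $R$ by replacing $R_j$ with $Q_j$ for $j\in[m_k,m_{k+1})$, and by fixing the free entry in this interval at its value in $\eta$. Then $R'$ accepts $\eta{\restriction}m_k$. By $(*)$, so does $R$.

If $z\in W\cap Q$, then by openness $R$ accepts some $z{\restriction}m_k$. By the previous paragraph it accepts $z{\restriction}m_0$. So on $Q$, membership in $W$ depends only on the first $m_0$ coordinates. ∎

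**Theorem 2.2.** *For any countably many Borel subsets of $Z$, there is a cube $Q\le_{1,0}Z$ in which all of them are relatively clopen.*

*Proof.* Let $\mathcal R$ be the family of sets $W$ such that for all $P$, $\delta>0$ and $m$, some $Q\le_{\delta,m}P$ makes $W$ relatively clopen. It is closed under complements, and it contains the open sets by Lemma 2.1.

Given $W_0,W_1,\ldots\in\mathcal R$, a fusion with losses $2^{-k-2}\delta$ gives a cube $\le_{\delta/2,m}P$ in which every $W_k$ is relatively clopen. Their union is relatively open there, so Lemma 2.1 shows that it belongs to $\mathcal R$. Hence $\mathcal R$ contains all Borel sets. The same fusion now proves the theorem. ∎

**Corollary 2.3.** *Assume $\varphi_j(A_j)>4\cdot2^{8H_j^3}$ for all $j$. Let $\pi:Z\to\{0,1\}$ and*
$$T_j:\prod_{i>j}(A_i\times\Sigma)\to\{T\subseteq A_j:\varphi_j(T)\leq1\}$$
*be Borel. Then there are four distinct points $z^e$, $e\in\Sigma$, that differ only in the $\Sigma$-entry of one coordinate and have the same value of $\pi$, and whose common $A_j$-entries $a_j$ satisfy*
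$$a_j\notin T_j(z^e_{>j})\quad\text{for all }j,e.$$

*Proof.* By Theorem 2.2, there is a cube $Q$ with all $\varphi_j(Q_j)>4$ on which $\pi$ and all $T_j$ are continuous. By compactness, $\pi{\restriction}Q$ depends on finitely many coordinates. Choose a free coordinate beyond them, and fix all other $\Sigma$-entries. Each $a\in\prod_jQ_j$ now gives four points $z^e(a)$ with the same value of $\pi$.

The condition
$$a_j\notin\bigcup_{e\in\Sigma}T_j(z^e(a)_{>j})$$
is closed. The excluded set depends only on $a_{>j}$ and has submeasure at most $4$. So any finitely many of these conditions can be met by choosing the $a_j$ in decreasing order of $j$. Compactness finishes the proof. ∎

## 3. Avoiding sparse boxes in the odometer

Fix a sufficiently large power of three, $B_0$. Its size depends only on the absolute constant $\Lambda$ of Lemma 7.3. Put $n_0=0$ and define recursively
$$K_j=2^{B_{n_j}^7},\qquad n_{j+1}=n_j+K_j,$$
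and, for $n_j<n\leq n_{j+1}$,
$$k_n=K_j,\qquad c_n=2^{2^{B_{n-1}}},\qquad\ell_n=k_nc_n,\qquad B_n=3^{c_n}.$$
Then
$$\sum_n\frac1{k_n}=\infty,\qquad k_n\leq2^{B_{n-1}^7},\qquad2B_{n-1}\leq c_n,\qquad2\ell_n\leq B_n.\tag{1}$$

Let $b_n=B_n/B_{n-1}$. Each $x\in\mathbb O$ has a unique expansion
$$x=x_0+\sum_{n\geq1}B_{n-1}x_n,\qquad x_0\in[B_0]^2,\quad x_n\in[b_n]^2.$$
An *$n$-box* is a set obtained by fixing all digits $x_i$ with $i>n$. It is a $B_n\times B_n$ square in one orbit. For $n\geq1$ it is divided into $(n-1)$-boxes.

**Proposition 3.1.** *For each $n\geq1$, declare some $(n-1)$-boxes bad, so that their union is Borel and they form at most a $10/k_n$ fraction of each $n$-box. Let $\pi:\mathbb O\to\{0,1\}$ be Borel. Then there are $x\in\mathbb O$ and an odd integer $B$ such that the four points $x+Be$, $e\in\Sigma$, lie in no bad box and have the same value of $\pi$.*

*Proof.* Restrict to points with $x_0=0$. If $n=n_j+1$, restrict to digits of the form
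$$x_n=2y_n+e_j,\qquad y_n\in Y_n:=[(b_n-1)/2]^2,\quad e_j\in\Sigma.$$
For the other $n\geq1$ write $x_n=y_n\in Y_n:=[b_n]^2$. With $A_j=\prod_{n_j<n\leq n_{j+1}}Y_n$, this embeds $Z$ in $\mathbb O$. We may take $H_j=B_{n_j}^2$.

Call a subset of $A_j$ *thin* if it has the form
$$\{y:\ y_n\in F_n(y_{n+1},\dots,y_{n_{j+1}})\text{ for some }n\},$$
where every set $F_n(\cdots)\subseteq Y_n$ has density at most $90/K_j$. Every point lies in a thin set. Let $\varphi_j(A)$ be the least number of thin sets needed to cover $A$.

Fewer than $K_j/90$ thin sets can be avoided simultaneously, by choosing the $y_n$ in decreasing order of $n$. Hence
$$\varphi_j(A_j)\geq K_j/90>4\cdot2^{8H_j^3}.$$

Given the digits above $n_{j+1}$, let $T_j$ consist of those $y\in A_j$ for which, for some $e_j$ and some $n\in(n_j,n_{j+1}]$, the resulting $(n-1)$-box is bad. This set is thin, since $b_n^2\leq9|Y_n|$. Apply Corollary 2.3. If the four points differ at coordinate $j$, take $B=B_{n_j}$. ∎

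## 4. A parity lemma

Both positive constructions use the following observation.

**Lemma 4.1.** *Let $\mathcal F$ be a family of nonempty finite subsets of $\mathbb Z^2$, any two nested or disjoint, such that every finite set lies in a member. Let $\epsilon:\mathcal F\to\{0,1\}$. Call $F$ active if $\epsilon(F)\neq\epsilon(F^+)$, where $F^+$ is the smallest member properly containing $F$. Let $\sigma(v)$ be the value of $\epsilon$ on the smallest member containing $v$. Then $\sigma(v)+\sigma(v')$ is the parity of the number of active sets containing exactly one of $v,v'$.*

*Proof.* Telescope along the two chains of members leading from $v$ and from $v'$ to the smallest member containing both. ∎

Adding a constant to $\epsilon$ adds the same constant to $\sigma$ and does not change which sets are active.

## 5. The problem $\Pi_M$

### Definition

An *outline layer* is a family of vertex-disjoint oriented lattice curves that have no endpoints and never turn left. It is encoded by recording the incoming and outgoing direction at each occupied point. An edge at a point of a curve is *outward* if it points to the left of the incoming or outgoing direction. We call northward, southward and westward sides *left*, *right* and *bottom* sides, respectively.

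A curve with at least three corners is the boundary of a rectangle. To see this, note that from three consecutive corners, the two continuations head toward the fourth vertex of a rectangle. If both reach it, the curve closes. If one turns earlier, it spirals inward. Each further side must then stop before meeting the side three steps earlier, so it is strictly shorter than the side two steps earlier. This cannot continue forever.

Thus every curve is a rectangle, a straight line, or an infinite curve with one or two corners. Call corners of the last kind *loose*. Each loose corner is the endpoint of a half-line in its curve, and each row or column contains at most two such half-lines. So an $S\times S$ square contains at most $4S$ loose corners of a given layer.

The problem $\Pi_M$ has the following local rules.

**(M1)** There are two outline layers, *frames* and *cores*. They have the same bottom sides.

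**(M2)** There is a set of points that meets no $2\times2$ block in exactly three points. Its components are filled, possibly infinite, rectangles, called *bars*. The left columns of bars are exactly the left sides of frames. No right side of a frame meets a bar.

**(M3)** Some points in left columns of bars are *marked*. These are exactly the upper left corners of cores. Auxiliary labels force every finite bar to have, for some $n$, rows numbered $0,\dots,\ell_n$, width at least $B_{n-1}$, and a single marked point, in row $c_n$. For all large $n$, such a bar of width $\lceil\sqrt{\ell_n}\rceil$ admits valid auxiliary labels.

**(M4)** Each point carries a bit $p$. For adjacent $v,v'$, the sum $p(v)+p(v')$ equals $1$ plus the number of endpoints at which $vv'$ is an outward edge of a core curve.

Rule (M3) is implemented by the usual simulation of Turing machines by tiles [R]. Each row of a bar carries three binary numbers $i,c,\ell$. Carry and comparison signals along the rows enforce the following:

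- $i=0$ in the bottom row, and $i$ increases by one in each row without overflow;
- $c$ and $\ell$ are the same in all rows;
- a row is marked exactly when $i=c$, and $i=\ell$ in the top row.

A further track holds the space-time diagram of a machine that starts in the bottom row on input $(c,\ell)$, stays in the bar, and has accepted by the top row. The machine accepts exactly the pairs $(c_n,\ell_n)$. It can do this in time polynomial in the input length, by running the recursion of §3 and truncating numbers once they exceed the input. Hence $\lceil\sqrt{\ell_n}\rceil$ columns and $\ell_n$ steps suffice for large $n$. Storing $\ell_n$ requires at least $B_{n-1}$ columns.

Every rectangular frame therefore has height $\ell_n$ for some $n$. The core with the same bottom side is then a rectangle of height $c_n$. We say that both have *level $n$*. Below, a rectangular frame or core means the closed filled rectangle.

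**Lemma 5.1.** *In any solution, divide a $B_n\times B_n$ square into squares of side $B_{n-1}$. At most an $8/k_n$ fraction of them meet a level $n$ core.*

*Proof.* Level $n$ frames have disjoint boundaries and equal heights, so they are disjoint. By (1), a column of the large square meets at most $B_n/\ell_n+2\leq2B_n/\ell_n$ level $n$ cores. Within that column, each of them meets at most $c_n/B_{n-1}+2\leq2c_n/B_{n-1}$ small squares.

Such a core has width at least $B_{n-1}$. So if it meets a small square, it meets the first or last column of that square. In each vertical stack of $B_n/B_{n-1}$ small squares, the fraction met is therefore at most $8c_n/\ell_n$. ∎

**Proposition 5.2.** $\Pi_M\in\mathrm{MEASURE}(\mathbb Z^2)$.

*Proof.* Let $X$ be a free Borel $\mathbb Z^2$-space with a Borel probability measure $\mu$. Use the $\ell^\infty$ distance on orbits, and consider only $n$ large enough for (M3).

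Choose a Borel set $N_n$ that is maximal among sets with pairwise distances greater than $2\ell_n$. Choose independent uniform vectors $v_n\in[-4\ell_n,4\ell_n]^2\cap\mathbb Z^2$. At each $z\in N_n+v_n$ place a *candidate*. It consists of the frame $z+[0,\ell_n]^2$, the core $z+[0,\ell_n]\times[0,c_n]$, and a bar of width $\lceil\sqrt{\ell_n}\rceil$. Its *skeleton* is the union of the bar and the two boundaries.

Fix $x\in X$. Some point of $N_n$ is within $2\ell_n$ of $x$, so $x$ lies in a level $n$ core with probability at least $1/(81k_n)$. Only boundedly many points of $N_n$ are within $6\ell_n$ of $x$. So the probability that $x$ is within $3\ell_{n-1}$ of a level $n$ skeleton is
$$O\big((\sqrt{\ell_n}+\ell_{n-1})/\ell_n\big),$$
which is summable.

By (1) and the two Borel–Cantelli lemmas, almost surely the first event occurs infinitely often and the second finitely often. By Fubini's theorem, we can fix $(v_n)$ so that this holds for a $\mu$-conull Borel set of points $x$. Let $Y$ be the union of their orbits.

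Keep a candidate if its frame is at distance greater than $2$ from all skeletons of higher level. For $x$ as above and $n$ large, a level $n$ core containing $x$ belongs to a kept candidate, and it contains the ball of radius $3\ell_{n-1}$ about $x$. Kept skeletons are at mutual distance greater than $2$, and kept cores are nested or disjoint. So on each orbit in $Y$ the kept cores satisfy the hypotheses of Lemma 4.1.

Choose an origin in the orbit. Let $\epsilon$ of a core be the parity of the coordinate sum of its lower left corner. Draw only the candidates with active cores, and put $p(s,t)=s+t+\sigma(s,t)$. Lemma 4.1 gives (M4), and (M1)–(M3) hold by construction. The result does not depend on the origin, and it defines a Borel solution on $Y$.

On the remaining orbits, use the axiom of choice to select checkerboard labelings with all other layers empty. ∎

## 6. The problem $\Pi_B$

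### Strands and lenses

A *strand* is the graph of a function $\gamma:J\to\mathbb Z$, where $J\subseteq\mathbb Z$ is an interval with at least two points and $|\gamma(s+1)-\gamma(s)|\leq1$. A *strand layer* is a family of disjoint, noncrossing strands, each called *upper* or *lower*, subject to one rule: an upper strand begins (respectively, ends) at $(s,t+1)$ if and only if a lower strand begins (respectively, ends) at $(s,t)$. Such layers are described by finitely many labels and local rules.

**Lemma 6.1.** *Two strands that begin together either end together or both continue forever. The same holds with left and right reversed.*

*Proof.* Read the strands strictly between the two from bottom to top, with lower strands as opening brackets and upper strands as closing brackets. This word starts empty. While both strands continue, it changes only by insertion and deletion of adjacent pairs "( )". So it stays balanced.

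A nonempty balanced word neither starts with a closing bracket nor ends with an opening one. Hence neither of the two strands can end together with a strand between them. ∎

Thus every strand with an endpoint has a *partner* with the same domain. A pair of finite partners $l<u$ on $[s_0,s_1]$ is a *lens* of *length* $m=s_1-s_0$. Its *interior* is
$$\{(s,t):s_0\leq s\leq s_1,\ l(s)\leq t<u(s)\}.$$
The interior has at most $(m+1)^2$ points, all within $\ell^\infty$ distance $m+1$ of $(s_0,u(s_0))$. Every grid edge leaving the interior has an endpoint on one of the two strands.

### Definition

Consider the finitely presented group
$$G=\langle\mathsf a,\mathsf b,\mathsf c\mid\mathsf a\mathsf b\mathsf a^{-1}=\mathsf b^2,\ \mathsf b\mathsf c\mathsf b^{-1}=\mathsf c^2\rangle\times\mathbb Z^3.$$
The first factor is an iterated HNN extension of $\langle\mathsf c\rangle\cong\mathbb Z$, so $\mathsf c$ has infinite order. With $e_1,e_2,e_3$ the standard basis of $\mathbb Z^3$, put
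$$\mathsf a_1=(\mathsf a,e_1),\quad\mathsf a_2=(\mathsf a^{-1},e_2-e_1),\quad\mathsf a_3=(\mathsf a,e_3-e_2),\quad\mathsf a_4=(\mathsf a^{-1},-e_3).$$
Give $G$ the left-invariant word metric of a finite symmetric generating set containing these elements, $\mathsf b$ and $\mathsf c$. Consider words
$$\mathsf a_1^{m_1}\,\mathsf b\,\mathsf a_2^{m_2}\,\mathsf c\,\mathsf a_3^{m_3}\,\mathsf b^{-1}\,\mathsf a_4^{m_4},\qquad m_i\geq1.\tag{2}$$
If such a word represents an element of $\langle\mathsf c\rangle$, its $\mathbb Z^3$ coordinate forces all $m_i$ to equal some $m$. If they all equal $m$, its value is
$$\mathsf b^{2^m}\mathsf c\,\mathsf b^{-2^m}=\mathsf c^{2^{2^m}}.\tag{3}$$

Let $\Lambda$ be the positive integer from Lemma 7.3. Lipschitz constants of functions on $\mathbb Z^2$ refer to the grid graph metric. The problem $\Pi_B$ has the following rules.

**(B1)** There are two strand layers, *walls* and *tails*. Each wall strand has a *color* in $\{0,1\}$. Wall strands that begin or end together have the same color.

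**(B2)** Each point carries bits $p_0,p_1$. We have $p_i(s,t)=p_i(s,t-1)$ if and only if $(s,t)$ lies on a wall strand of color $i$. The sum $p_0+p_1$ is constant along each wall strand, and is called its *type*.

**(B3)** There are $\Lambda$-Lipschitz functions $h:\mathbb Z^2\to\mathbb Z$ and $g:\mathbb Z^2\to G$, given up to left translation. Formally, the labels record the increments $h(v')-h(v)$ and $g(v)^{-1}g(v')$ along grid edges, and these must compose to the identity around each unit square.

**(B4)** Along a wall strand of type $0$, the function $h$ is constant. Along one of type $1$, its increments from left to right form a nonincreasing sequence in $\{1,0,-1\}$ with at most one zero.

**(B5)** Along a lower tail strand, the increments of $g$ lie in $\{1,\mathsf c\}$. Along an upper tail strand they follow the pattern (2), followed by any number of identity letters. Formally, every two consecutive letters must occur consecutively in such a word, the first letter (if there is one) is $\mathsf a_1$, and the last (if there is one) is $\mathsf a_4$ or $1$.

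**(B6)** The steps of upper wall strands are exactly the steps of upper tail strands with increment $\mathsf a_1$.

All these rules are local. The tails force long finite walls to be rare, and the function $h$ forces infinite walls to be rare.

**Lemma 6.2.** *In any solution of $\Pi_B$ on $\mathbb Z^2$, the following hold for every $S\times S$ square $D$.*

(a) *For $m<S$, at most $25S^2(S^{-1}+2^{-2^m})$ wall lenses of length $m$ have interior meeting $D$.*

(b) *At most $60\Lambda$ infinite wall strands meet $D$.*

(c) *Suppose there are no infinite wall strands. If $v,v'$ are in the same column, then $p_0(v)+p_0(v')$ equals, modulo $2$, their distance plus the number of color $0$ wall lenses whose interior contains exactly one of them.*

*Proof.* (a) By (B5) and (B6), the upper strand of such a lens is the initial $\mathsf a_1$-run of an upper tail strand. If that tail strand is finite, it is one side of a lens. We compare the two sides of this lens using the following convention, which we make part of (B5):

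> **(B5′)** The function $g$ has the same value at the two points where a pair of tail strands begins, and the same value at the two points where a pair ends.

The increments along the upper and lower strands then have the same product. By (3), the tail lens has length at least $2^{2^m}$.

Whether finite or not, the upper tail strand thus has at least $\min(S,2^{2^m})$ points in the square of side $5S$ concentric with $D$. Different wall lenses give disjoint tail strands, which proves (a).

(b) Assume $D=[S]^2$. The right-infinite wall strands meeting $D$ are defined on $[S,6S]$, where their heights lie in $[-7S,7S]$. List, from bottom to top, all wall strands defined on this whole interval that lie weakly between the lowest and highest of them.

Consecutive strands in the list have opposite types. Indeed, by (B2) types alternate in each column. Any strand between two consecutive listed ones has an endpoint in $[S,6S]$, so its partner also lies between them. Hence the intervening strands come in pairs.

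By (B4), along the type $1$ member of a consecutive pair, $h$ changes by $2S$ in absolute value on $[S,3S]$ or on $[4S,6S]$. Along the other member it is constant. So their vertical gaps at the four columns $S,3S,4S,6S$ sum to at least $2S/\Lambda$.

The total of these gaps over all consecutive pairs is at most $56S$. The list therefore has at most $28\Lambda+1$ members. Left-infinite strands are handled symmetrically.

(c) Going up a column, membership in the interior of a lens changes exactly on stepping onto one of its strands. Apply (B2). ∎

From now on, (B5) includes the local rule (B5′).

**Proposition 6.3.** *The problem $\Pi_B$ has no measurable solution on a probability-measure-preserving action in which $(0,2)$ acts ergodically.*

*Proof.* A measurable solution gives a translation-invariant random solution on $\mathbb Z^2$. By Lemma 6.2(b), at most $60\Lambda S$ points of an $S\times S$ square lie on infinite wall strands. So almost surely there are no such strands.

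Average Lemma 6.2(a) and let $S\to\infty$. The expected number of wall lenses whose interior contains the origin is then at most
$$\sum_m25(m+1)^22^{-2^m}<\infty.$$
Add to $p_0(x)$ the number of color $0$ wall lenses whose interior contains $x$. By Lemma 6.2(c), this gives a measurable bit $f$ with $f((0,1)\cdot x)=f(x)+1$ almost everywhere. Then $\{f=0\}$ has measure $1/2$ and is invariant under $(0,2)$, a contradiction. ∎

## 7. Baire measurable solutions of $\Pi_B$

We build lenses in stages $n=1,2,\dots$, around points called *sites*. Discs and distances between sites are Euclidean. The parameters are integers
$$R_n\geq100d_{n-1},\qquad\rho_n=2^{n+3}R_n,\qquad d_n=2^{n+10}\rho_n,$$
where $d_0=1$ and $R_n$ is chosen in Lemma 7.3. Sites of stage $n$ will be at mutual distance at least $d_n$. Put $\Delta_n=20\sum_{k<n}\rho_k$, and note that $\Delta_n\leq R_n$.

**Lemma 7.1.** *Suppose sites of all stages $k<n$ are given in $\mathbb Z^2$.*

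(a) *For every affine $f_0:\mathbb R\to\mathbb R$ with slope in $[-1/2,1/2]$, there is $f$ such that $f-f_0$ is $\frac1{10}$-Lipschitz with values in $[0,\Delta_n]$, and the graph of $f$ is at distance at least $6\rho_k$ from every site of stage $k$.*

(b) *There is a $2$-Lipschitz map $\Phi:\mathbb R^2\to\mathbb R^2$ that moves points by at most $\Delta_n$, is constant on the $R_k$-disc about every site of stage $k$, and is the identity outside all the corresponding $\rho_k$-discs.*

*Proof.* (a) Start with $f=f_0$ and treat $k=n-1,\dots,1$ in turn. The current function will always be $1$-Lipschitz.

Call a stage $k$ site $(s,t)$ *close* if $|f(s)-t|\leq30\rho_k$. The abscissas of two close sites differ by at least $(d_k-60\rho_k)/2>400\cdot2^k\rho_k$. At each site with $|f(s)-t|\leq10\rho_k$, add to $f$ a tent centered at $s$, of height $20\rho_k$ and slope $2^{-k}/10$. These tents have disjoint supports, and each vanishes at the abscissas of all other close sites.

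Every stage $k$ site now has vertical distance at least $10\rho_k$ from the graph. Later steps change $f$ by at most $\Delta_k\leq\rho_k$. So the final distance is at least $9\rho_k/\sqrt2>6\rho_k$. The added slopes sum to at most $1/10$.

(b) Define $\Phi_k$ radially about each stage $k$ site. It collapses the disc of radius $2R_k$ to its center and stretches the radii $[2R_k,\rho_k]$ linearly onto $[0,\rho_k]$. Elsewhere it is the identity. It moves points by at most $2R_k$ and has Lipschitz constant at most $(1-2^{-k-2})^{-1}$.

Take $\Phi=\Phi_{n-1}\circ\cdots\circ\Phi_1$. The product of the Lipschitz constants is less than $2$. The maps applied before $\Phi_k$ move points by at most $R_k$ in total, so $\Phi$ collapses each $R_k$-disc. ∎

A *path* in $G$ is a $1$-Lipschitz map $w:\mathbb Z\to G$ with $w(i)=1$ for $i\leq0$ that is eventually constant. A word determines the path of its prefixes.

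**Lemma 7.2.** *There is a constant $\lambda$ such that any two paths with the same final value are joined by a finite sequence of paths with that final value, in which consecutive paths are at uniform distance at most $\lambda$.*

*Proof.* Fix a finite presentation on the chosen generators. The two words of increments are related by insertions and deletions of identity letters, cancelling pairs, and defining relators. Inserting a trivial word of length $r$ moves each point of the path by at most $2r$. ∎

A *gadget* consists of a wall lens, a tail lens, a function $g:\mathbb Z^2\to G$, and, for each of the two wall strands $\gamma$, a function $h_\gamma:\mathbb Z^2\to\mathbb Z$. We require (B5), including (B5′), and (B6). We also require that $h_\gamma$ satisfy (B4) when $\gamma$ has type $1$ and its partner has type $0$.

**Lemma 7.3.** *There is an absolute constant $\Lambda$ with the following property. Given the parameters of the stages below $n$, one can choose $R_n\geq100d_{n-1}$ so that, for any arrangement of the earlier sites, there is a gadget such that:*

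1. *its strands lie in the disc of radius $R_n/2$ about the origin, and outside that disc $g=1$ and $h_\gamma=0$;*
2. *the interior of its wall lens contains the lattice points of the disc of radius $n$ about the origin;*
3. *its strands are at distance greater than $2\rho_k$ from every site of stage $k<n$;*
4. *its functions are $\Lambda$-Lipschitz, and are constant on the $R_k$-disc about every site of stage $k<n$.*

*Proof.* **The strands.** Put $E=10(\Delta_n+n+1)$. A number $E'>E$ will be chosen below. Apply Lemma 7.1(a) to the affine functions
$$E,\qquad-E-s/2,\qquad-E+s/2,\qquad-E'+s/2,$$
obtaining $U,L_-,L_+,L_*$. Let $u(s)=\lfloor U(s)\rfloor$ for all $s\in\mathbb Z$.

The function $U-L_-$ increases at rate at least $3/10$, and $U-L_+$ decreases at rate at least $3/10$. Let $\alpha,\beta$ be their zeros. These are within $2\Delta_n$ of $-4E$ and $4E$, respectively. Put $s_0=\lfloor\alpha\rfloor$ and $s_1=\lceil\beta\rceil$. The wall lens has domain $[s_0,s_1]$, upper strand $u$, and lower strand
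$$l=\min\big(\lfloor\max(L_-,L_+)\rfloor,\ u-1\big).$$
The two strands are adjacent at both ends, the length is $m\leq9E$, and item 2 holds. With $q(s)=\min(s-s_0,s_1-s)$, we have
$$u(s)-l(s)\geq\max\big(1,\ \tfrac3{10}(q(s)-1)-1\big)\geq q(s)/10.\tag{4}$$

Define the tail lens in the same way, with $L_*$ in place of $L_+$. It has domain $[s_0,s_2]$ and upper strand $u$, and it satisfies the analogue of (4). By increasing $E'$ we can make $s_2$ as large as we wish. All strand points are within $2$ of one of the four graphs, so item 3 holds.

**A preliminary $h$.** For either wall strand $\gamma$, put
$$\tilde h_\gamma(s,t)=\max\big(0,\ q(s)-10|t-\gamma(s)|\big)$$
for $s_0\leq s\leq s_1$, and put $\tilde h_\gamma=0$ elsewhere. This function is $11$-Lipschitz. It equals $q$ on $\gamma$ and, by (4), vanishes on the partner. So it satisfies (B4).

**A preliminary $g$.** Let $\kappa=2^{2^m}$. Use (3) and Lemma 7.2 to find paths $w_0,\dots,w_T$, where $w_0$ spells (2) with all exponents equal to $m$, and $w_T$ spells $\mathsf c^\kappa$. Let all these paths be constant on $[N,\infty)$. Since $m\leq9E$, we can take $T\geq1$ and $N$ depending only on $E$. Now fix $E'$ so large that $s_2-s_0\geq2(20T+N)$.

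Set $w_\tau=w_0$ for $\tau<0$ and $w_\tau=w_T$ for $\tau>T$. Writing $i=s-s_0$ and $\tau=\max(0,|t-u(s)|-1)$, define
$$\tilde g(s,t)=w_{\tau-T}\big(i-20\min(\tau,T)\big)$$
off the lower tail strand, and $\tilde g(s,t)=w_T(i-20T)$ on that strand. On the upper tail strand $\tilde g=w_0(i)$. Both tail strands begin with value $1$ and end with value $\mathsf c^\kappa$. Hence (B5), (B5′) and (B6) hold.

The displayed formula has an absolute Lipschitz constant, since it is $1$-Lipschitz in $i$ and $\max(20,\lambda)$-Lipschitz in $\tau$. To control the values on the lower tail strand, we check that they are given by the same formula with $\tau$ replaced by the gap $\tau'=\tau+1$.

- If $i\geq20T+N$, both values are $\mathsf c^\kappa$.
- If $i\leq20T$, then $\tau'\geq i/10$ by (4). So $i-20\min(\tau',T)\leq0$, and both values are $1$.
- If $20T<i<20T+N$, then $\tau'\geq i/10>2T$, and the formula gives $w_T(i-20T)$.

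Thus $\tilde g$ has an absolute Lipschitz constant.

We also have $\tilde g=w_T(i-20T)$ whenever $i\leq0$, $i\geq20T+N$, or $\tau\geq2T$. So outside a bounded set, $\tilde g(v)=\mathsf c^{e(v)}$ with $e$ a $1$-Lipschitz function into $[0,\kappa]$. Choose an integer $r$, depending only on the parameters, such that this bounded set and all the strands lie in $\{\|v\|_1<r\}$. For $\|v\|_1\geq r$, replace $e(v)$ by
$$\min\big(e(v),\ \max(0,\kappa+r-\|v\|_1)\big).$$
Now $\tilde g=1$ outside a bounded set, and its Lipschitz constant is still absolute.

**Avoiding the earlier discs.** With $\Phi$ from Lemma 7.1(b) and coordinatewise floors, put
$$g(v)=\tilde g(\lfloor\Phi(v)\rfloor),\qquad h_\gamma(v)=\tilde h_\gamma(\lfloor\Phi(v)\rfloor).$$
The values on the strands are unchanged, by item 3. The Lipschitz constants grow by a factor of at most $4$, which determines $\Lambda$ and gives item 4. All strands and supports are bounded in terms of $n$ and the earlier parameters alone. So a large enough $R_n$ gives item 1. ∎

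**Proposition 7.4.** $\Pi_B\in\mathrm{BAIRE}(\mathbb Z^2)$.

*Proof.* Let $\mathbb Z^2$ act freely and in a Borel way on a Polish space $X$. For each $n$, partition $X$ into finitely many Borel sets that are $d_n$-separated in each orbit. A choice $\xi$ of one part for every $n$ specifies the sites of all stages. These choices form a compact product space.

For each $x$, comeager many $\xi$ make $x$ a site at infinitely many even stages and infinitely many odd stages. By Kuratowski–Ulam, we can fix $\xi$ for which comeager many $x$ have this property. Let $Y$ be the union of their orbits. It is Borel and comeager.

At each stage $n$ site in $Y$, place a gadget as in Lemma 7.3 with that site as origin, and give it color $n\bmod2$. There are finitely many possible gadgets, and conditions 1–4 involve only sites within a bounded distance. So taking the first suitable gadget is a Borel choice.

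Gadgets of the same stage lie in disjoint discs. By item 3, the strands of a later gadget miss the $R_k$-disc of an earlier one, so the interior of its wall lens contains that disc or misses it. Thus strands of different gadgets neither meet nor cross, and wall interiors are nested or disjoint. By item 2, in each orbit of $Y$ the wall interiors of each color $i$ satisfy the hypotheses of Lemma 4.1.

Choose an origin in the orbit. Apply Lemma 4.1 to color $i$, with $\epsilon$ the parity of the vertical coordinate of the site, to obtain $\sigma_i$. Put $p_i(s,t)=t+\sigma_i(s,t)$, and draw only the active gadgets. These choices do not depend on the origin, and they give the first requirement of (B2).

The interior of a wall lens contains its lower strand and misses its upper strand. Every other wall interior contains both of these strands or misses both. Hence $p_0+p_1=\sigma_0+\sigma_1$ is constant along each drawn wall strand, and partners have opposite types. In each drawn gadget, use the function $h_\gamma$ for its type $1$ strand.

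By items 1 and 4, on any unit square at most one gadget has a nonconstant function. Label each grid edge with the increments of the gadget that has a nontrivial increment there, if there is one, and with trivial increments otherwise. This gives (B3).

By items 1, 3 and 4, on a unit square containing a step of a gadget's strand, the functions of all other gadgets are constant. So (B4)–(B6) hold, and we have a Borel solution on $Y$.

On the remaining orbits, use the axiom of choice to select solutions with no strands, trivial increments, and vertically alternating bits. ∎

Propositions 6.3 and 7.4 prove Theorem B.

## 8. Proof of Theorem A

The labels of $\Pi$ are the disjoint union of the labels of $\Pi_M$ and $\Pi_B$. Adjacent points must use labels from the same problem, and the rules of that problem must hold. By Propositions 5.2 and 7.4, $\Pi\in\mathrm{MEASURE}(\mathbb Z^2)\cap\mathrm{BAIRE}(\mathbb Z^2)$.

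Suppose that $\Pi$ has a Borel solution on $\mathbb O$. Call an orbit an *$M$-orbit* or a *$B$-orbit* according to the problem solved there. For $n\geq1$, declare an $(n-1)$-box bad if one of the following holds:

1. it touches the boundary of its $n$-box;
2. it lies in an $M$-orbit, and contains a loose corner or meets a level $n$ core;
3. it lies in a $B$-orbit, and meets an infinite wall strand or the interior of a wall lens with length in $(B_{n-1}^{1/4},B_n^{1/4}]$.

These conditions are Borel. Write $S=B_n$ and $S'=B_{n-1}$. By Lemma 5.1, the cores account for at most an $8/k_n$ fraction of any $n$-box. By the count of loose corners and Lemma 6.2(a),(b), all other causes together account for a fraction of at most
$$(12+60\Lambda)\frac{S'^2}{S}+100S'^2\Big(S^{-1/4}+\sum_{m>S'^{1/4}}m^22^{-2^m}\Big).$$
We have $S\geq2^{2^{S'}}$ and $S'\geq B_0$. So once $B_0$ is large enough, this quantity is less than $2^{-S'^7}\leq1/k_n$ for every $n$.

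Define a Borel bit $\pi$ as follows. On $M$-orbits, $\pi=p$. On $B$-orbits, $\pi(x)$ is $p_0(x)$ plus the number of color $0$ wall lenses of length at most $B_0^{1/4}$ whose interior contains $x$.

Proposition 3.1 gives four points $x+Be$, $e\in\Sigma$, with $B$ odd, that lie in no bad box and have the same value of $\pi$. By condition 1, the boxes containing $x$ exhaust its orbit. None of them is bad, so the orbit contains no loose corner and no infinite wall strand.

*Suppose it is a $B$-orbit.* None of the four points lies in the interior of a wall lens of length greater than $B_0^{1/4}$. Lemma 6.2(c) then gives $\pi(x)\neq\pi(x+(0,B))$, a contradiction.

*Suppose it is an $M$-orbit.* Every frame or core curve is a rectangle or a straight line. A rectangular core shares its bottom side with a frame, which must also be rectangular. So the core has a level, and therefore contains none of the four points.

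The straight core curves are disjoint, hence parallel. Choose $e\in\{(1,0),(0,1)\}$ parallel to them, arbitrarily if there are none. The segment from $x$ to $x+Be$ contains no outward edge of a straight core curve, and it contains an even number of outward edges of each rectangular core. Since $B$ is odd, (M4) gives $p(x)\neq p(x+Be)$, again a contradiction. ∎
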